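# A Short Proof of the Determinantal Formulae for Purely Trigonal Curves of Degree Four

Claude

*Autonomous unpublished manuscript*

## Preface

Frobenius and Stickelberger [FS] wrote a certain quotient of elliptic sigma functions as a determinant in $\wp$ and its derivatives. Kiepert's formula [K] is the case in which all the arguments coincide. Ônishi extended both formulae to hyperelliptic curves [Ô1], and then to the curve $y^3=x^4+\cdots$ [Ô2, Theorem 4.3 and Corollary 5.2]. This paper gives a simpler proof of the trigonal formulae.

The proof in [Ô2] rests on the theorem that the expansion of $\sigma$ begins with a Schur polynomial ([BEL], [N]). It counts the zeroes of $\sigma_{33}$ by contour integration, determines the full divisors of both sides, and matches three unknown zeroes by Abel's theorem. The cases of two, three and more points are separated, and that of three points is left to the reader. For general $(n,s)$ curves there is a determinantal formula of Nakayashiki [N], built on the prime form. It was rewritten in derivatives of $\sigma$ by means of KP tau functions in [NY]; see also [GMÔ] and the recent extension [H].

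We use none of these results. We start from the translation law of $\sigma$ and Riemann's theorem on its zeroes. Differentiating the equation $\sigma(u+v)=0$ along the curve gives one linear relation, (3.1). The zeroes and leading terms that we need can all be read from it. No divisors have to be compared, because the difference of the two sides is a combination of $n-1$ monomials that vanishes at $n-1$ general points. A single induction, starting from $1=1$, covers all $n$.

Several ingredients have earlier sources. Relation (3.1) is the classical description of the Gauss map of the theta divisor (see [ACGH], [MSV]). Formulae like $x=-\sigma_1/\sigma_2$, and the interpolation property of the determinant, appear in [MP1] and [MP2]. Taylor expansion along the strata is used in [EG] to relate derivatives of $\sigma$. The induction through the top Laurent coefficient is that of [Ô2], and our arrangement (4.2) of the factors is modelled on [N].

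**Conventions.** We write $\sigma_j=\partial\sigma/\partial u_j$, $\sigma_{33}=\partial^2\sigma/\partial u_3^2$ and $\zeta=e^{2\pi\sqrt{-1}/3}$. Subscripts on a vector denote its coordinates, and $u^{(1)},u^{(2)},\dots$ denote different vectors. References to [Ô2] follow the numbering of its arXiv version. Remarks 4.3 and 5.3 explain a sign and a numerical factor that need correction there.

**Contents**

1. Preliminaries
2. The sigma function
3. The gradient of the sigma function
4. Frobenius–Stickelberger-type formula
5. Kiepert-type formula

## 1. Preliminaries

Let $C$ be the projective curve
$$y^3=x^4+\lambda_3x^3+\lambda_6x^2+\lambda_9x+\lambda_{12},$$
where the right hand side has distinct roots. It is a smooth plane quartic, hence non-hyperelliptic of genus $3$, and it has one point $\infty$ at infinity. A basis of its holomorphic forms is
$$\omega=(\omega_1,\omega_2,\omega_3)=-(1,\,x,\,y)\,\frac{dx}{3y^2}.\tag{1.1}$$

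Let $\Lambda\subset\mathbf C^3$ be the period lattice of $\omega$. Let $\widetilde C\subset\mathbf C^3$ be the set of all integrals $u=\int_\infty^P\omega$, for all $P\in C$ and all paths; it is denoted by $\kappa^{-1}\iota(C)$ in [Ô2]. This is a connected Riemann surface with $\widetilde C/\Lambda=C$, and its points over $\infty$ form $\Lambda$. We write $x(u)$, $y(u)$ for the coordinates of $P$.

Choose a local parameter $s$ at $\infty$ with $x=s^{-3}$ and $y=s^{-4}(1+O(s))$. Then $\omega=(s^4,s,1)(1+O(s))\,ds$. Hence $t=u_3$ is a local parameter of $\widetilde C$ at $u=0$, and
$$u=(0,0,t)+O(t^2),\qquad x(u)=t^{-3}(1+O(t)),\qquad y(u)=t^{-4}(1+O(t)).\tag{1.2}$$
The letter $t$ always has this meaning.

The automorphism $(x,y)\mapsto(x,\zeta y)$ induces the linear map
$$[\zeta]u=(\zeta u_1,\ \zeta u_2,\ \zeta^2u_3),$$
which preserves $\widetilde C$ and $\Lambda$. Writing $[\zeta^k]$ for its powers, we have
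$$u+[\zeta]u+[\zeta^2]u=0.\tag{1.3}$$

The meromorphic functions on $C$ that are holomorphic away from $\infty$ are the polynomials in $x$ and $y$. The monomials $x^ay^b$ with $0\le b\le2$ form a basis of them. We list these as
$$\varphi_1,\varphi_2,\varphi_3,\ldots=1,\ x,\ y,\ x^2,\ yx,\ y^2,\ x^3,\ yx^2,\ y^2x,\ \dots$$
by increasing order of pole. Thus
$$\varphi_n(u)=t^{-d_n}(1+O(t)),\qquad d_1=0,\quad d_2=3,\quad d_3=4,\quad d_n=n+2\ \ (n\ge4).\tag{1.4}$$
Since the $d_n$ are distinct, a polynomial whose pole has order less than $d_n$ is a linear combination of $\varphi_1,\dots,\varphi_{n-1}$.

## 2. The sigma function

We recall the standard definition (see [N, §§3.3 and 5.1]). Let $\eta_j=h_j\,dx/(3y^2)$, $j=1,2,3$, be the forms of the second kind attached to a homogeneous fundamental 2-form of Klein. Give $x$, $y$, $\lambda_k$ the weights $3$, $4$, $k$. Then $h_1,h_2,h_3$ are homogeneous polynomials of weights $10$, $7$, $6$. Any such choice may be used, in particular that of [Ô2].

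Let $\omega',\omega''$ and $\eta',\eta''$ be the period matrices of the $\omega_j$ and the $\eta_j$ over a symplectic homology basis, with one column for each cycle. Let $\delta$ be the characteristic of the Riemann constant for the base point $\infty$. It is half-integral, since $4\infty$ is a canonical divisor. For a column vector $z\in\mathbf C^3$ one puts
$$\sigma(z)=c\,\exp\bigl(-\tfrac12\,{}^tz\,\eta'\omega'^{-1}z\bigr)\,\vartheta[\delta]\bigl(\omega'^{-1}z;\ \omega'^{-1}\omega''\bigr).$$
We fix the constant $c\neq0$ by
$$\sigma_1(0)=1,\tag{2.1}$$
which is the normalization $\sigma=u_1+\cdots$ of [Ô2]. The proof of Lemma 3.3 will show that this is possible. Since $\delta$ is half-integral, $\sigma$ is even or odd, and (2.1) makes it odd.

We quote two classical facts.

**The translation law** ([Ba, p. 286], [N, §5.1]). *For $\ell=\int_\gamma\omega\in\Lambda$ put $L(z,\ell)=-\sum_jz_j\int_\gamma\eta_j$. There is a sign $\chi(\ell)=\pm1$ such that, for all $z\in\mathbf C^3$,*
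$$\sigma(z+\ell)=m_\ell(z)\,\sigma(z),\qquad m_\ell(z)=\chi(\ell)\exp L\bigl(z+\tfrac12\ell,\ \ell\bigr).\tag{2.2}$$

**Riemann's singularity theorem** ([ACGH, Ch. VI, §1]). *If $u,v\in\widetilde C$ lie over $P,Q\in C$, then $\sigma$ vanishes at $u+v$ with multiplicity $\dim H^0(C,\mathcal O(P+Q))$.*

As $C$ is not hyperelliptic, this dimension is always $1$. Therefore
$$\sigma(u+v)=0,\qquad(\sigma_1,\sigma_2,\sigma_3)(u+v)\ne(0,0,0)\qquad(u,v\in\widetilde C).\tag{2.3}$$
Differentiating (2.2), we also get
$$\sigma_j(z+\ell)=m_\ell(z)\,\sigma_j(z)\qquad\text{whenever }\sigma(z)=0.\tag{2.4}$$

Finally, in each term of $h_j$ the exponent of $y$ is congruent to the weight of $h_j$ modulo $3$. So $y\mapsto\zeta y$ multiplies $\eta_1,\eta_2,\eta_3$ by $\zeta^2,\zeta^2,\zeta$. These are the inverses of the factors for $\omega_1,\omega_2,\omega_3$, whence
$$L([\zeta]z,[\zeta]\ell)=L(z,\ell).\tag{2.5}$$

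## 3. The gradient of the sigma function

Fix $v\in\widetilde C$ and differentiate $\sigma(u+v)=0$ as $u$ moves on $\widetilde C$. By (1.1),
$$\boxed{\ \sigma_1(u+v)+x(u)\,\sigma_2(u+v)+y(u)\,\sigma_3(u+v)=0\ }\tag{3.1}$$
for $u\in\widetilde C\setminus\Lambda$. If also $v\notin\Lambda$, we may interchange $u$ and $v$ and subtract:
$$\bigl(y(u)-y(v)\bigr)\,\sigma_3(u+v)=\bigl(x(v)-x(u)\bigr)\,\sigma_2(u+v).\tag{3.2}$$

**Lemma 3.3.** *For $u,v\in\widetilde C$ and $\ell\in\Lambda$ the following hold.*

1. *$\sigma_3(u+v)=\sigma_{33}(v)\,t+O(t^2)$ as $u\to0$, and $\sigma_2(v)=-\sigma_{33}(v)$.*
2. *$\sigma_{33}$ has no zero on $\widetilde C\setminus\Lambda$, and $\sigma_{33}(u)=t^3+O(t^4)$ as $u\to0$.*
3. *$\sigma_{33}(u+\ell)=m_\ell(u)\,\sigma_{33}(u)$ and $\sigma_{33}([\zeta]u)=\sigma_{33}(u)$.*

*Proof.* (1) Expand (3.1) at $u=0$ by (1.2). The coefficient of $t^{-4}$ gives $\sigma_3(v)=0$, and the stated expansion follows. The coefficient of $t^{-3}$ then gives $\sigma_2(v)+\sigma_{33}(v)=0$.

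(2) Putting $v=0$ in (3.1) and using (1), we find
$$(\sigma_1,\sigma_2,\sigma_3)(u)=\sigma_{33}(u)\cdot\bigl(x(u),\,-1,\,0\bigr).$$
The left hand side never vanishes, by (2.3). Hence $\sigma_{33}(u)\ne0$ for $u\notin\Lambda$. Near $u=0$ we have
$$\sigma_{33}(u)=\sigma_1(u)/x(u)=\sigma_1(0)\,t^3+O(t^4).$$
In particular $\sigma_2(0)=\sigma_3(0)=0$, so $\sigma_1(0)\neq0$ by (2.3). Up to this point $c\ne0$ was arbitrary. We may therefore impose (2.1), and (2) follows.

(3) The first formula is (2.4) for $j=2$. By this formula and (2), the quotient $q(u)=\sigma_{33}([\zeta]u)/\sigma_{33}(u)$ is holomorphic on $\widetilde C$, and $q(0)=(\zeta^2)^3=1$. By (2.5) we have $q(u+\ell)=\pm q(u)$. So $q^2$ is a holomorphic function on $C$, hence constant. As $\widetilde C$ is connected, $q=1$. $\square$

We now collect the factors of the formula that belong to one pair of points:
$$E(u,v)=\frac{\sigma_3(u+[\zeta]v)\,\sigma_3(u+[\zeta^2]v)}{\sigma_{33}(u)\,\sigma_{33}(v)\,\bigl(x(v)-x(u)\bigr)}\qquad(u,v\in\widetilde C).$$

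**Lemma 3.4.** *Fix $v\in\widetilde C\setminus\Lambda$ with $y(v)\ne0$. Then:*

1. *$E(u+\ell,v)=m_\ell(u-v)\,E(u,v)$ for $\ell\in\Lambda$;*
2. *$u\mapsto E(u,v)$ is holomorphic on $\widetilde C\setminus\Lambda$ and vanishes at $u=v$;*
3. *$E(u,v)=-\sigma_{33}(v)\,t^2+O(t^3)$ as $u\to0$.*

*Proof.* (1) By (2.4) and 3.3(3), the multiplier is $m_\ell(u+[\zeta]v)\,m_\ell(u+[\zeta^2]v)/m_\ell(u)$. Since $L(z,\ell)$ is linear in $z$, this equals $m_\ell(u-v)$ by (1.3).

(2) By 3.3(2), the denominator vanishes on $\widetilde C\setminus\Lambda$ only where $x(u)=x(v)$. These zeroes are simple, because $y(v)\neq0$. At such a point, (3.2) shows that $\sigma_3(u+[\zeta^k]v)=0$ unless $y(u)=\zeta^ky(v)$. So at least one factor of the numerator vanishes there, and at $u=v$ both do.

(3) By Lemma 3.3 and (1.2), the numerator is $\sigma_{33}(v)^2t^2+O(t^3)$ and the denominator is $-\sigma_{33}(v)+O(t)$. $\square$

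## 4. Frobenius–Stickelberger-type formula

Put $S_1=\sigma_{33}$, $S_2=\sigma_3$, and $S_n=\sigma$ for $n\ge3$. The following statement is [Ô2, Theorem 4.3] for $n\ge3$, and [Ô2, Proposition 4.1] for $n=2$.

**Theorem 4.1.** *For $n\ge1$ and $u^{(1)},\dots,u^{(n)}\in\widetilde C$, we have the identity of meromorphic functions*
$$
\begin{aligned}
&\frac{S_n(u^{(1)}+\cdots+u^{(n)})\,\prod_{i<j}\sigma_3(u^{(i)}+[\zeta]u^{(j)})\,\sigma_3(u^{(i)}+[\zeta^2]u^{(j)})}{\sigma_{33}(u^{(1)})^{2n-1}\cdots\sigma_{33}(u^{(n)})^{2n-1}}\\[4pt]
&\qquad=\det\bigl[\varphi_j(u^{(i)})\bigr]_{1\le i,j\le n}\cdot\det\bigl[x(u^{(i)})^{j-1}\bigr]_{1\le i,j\le n}.
\end{aligned}
$$

*Proof.* Call the first determinant $\Delta_n$. The second is $\prod_{i<j}\bigl(x(u^{(j)})-x(u^{(i)})\bigr)$. After division by it, the assertion becomes $F_n=\Delta_n$, where
$$F_n=\frac{S_n(u^{(1)}+\cdots+u^{(n)})\,\prod_{i<j}E(u^{(i)},u^{(j)})}{\sigma_{33}(u^{(1)})^n\cdots\sigma_{33}(u^{(n)})^n}.\tag{4.2}$$
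Clearly $F_1=1=\Delta_1$. Let $n\ge2$ and assume $F_{n-1}=\Delta_{n-1}$.

Fix $u^{(2)},\dots,u^{(n)}\notin\Lambda$ with distinct values of $x$, non-zero values of $y$, and $\Delta_{n-1}(u^{(2)},\dots,u^{(n)})\ne0$. Such tuples are dense, since the $\varphi_j$ are linearly independent, so it suffices to treat them. Put $w=u^{(2)}+\cdots+u^{(n)}$, and regard $F_n$ and $\Delta_n$ as functions of $u=u^{(1)}$.

(a) *$F_n$ is a polynomial in $x(u)$ and $y(u)$.* By (2.2), (2.4), 3.3(3) and 3.4(1), the translation $u\mapsto u+\ell$ multiplies $F_n$ by
$$\frac{m_\ell(u+w)\prod_{j=2}^nm_\ell(u-u^{(j)})}{m_\ell(u)^n}=1.$$
So $F_n$ is a meromorphic function on $C$. It is holomorphic away from $\infty$ by 3.3(2) and 3.4(2).

(b) *$F_n$ and $\Delta_n$ have the same leading term.* As $u\to0$,
$$S_n(u+w)=t^{\,n+2-d_n}\bigl(S_{n-1}(w)+O(t)\bigr).$$
For $n=2$ this is 3.3(1). For $n=3$ it follows from $\sigma(w)=0$ and (1.2). For $n\ge4$ it says only that $\sigma(u+w)=\sigma(w)+O(t)$. Now 3.4(3) and 3.3(2) give
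$$F_n=(-1)^{n-1}F_{n-1}(u^{(2)},\dots,u^{(n)})\,t^{-d_n}+O(t^{1-d_n}).$$
Expanding $\Delta_n$ along its first row gives the same expression with $\Delta_{n-1}$ in place of $F_{n-1}$. The two agree by the induction hypothesis.

(c) *The difference is zero.* By (a), (b) and (1.4),
$$F_n-\Delta_n=a_1\varphi_1(u)+\cdots+a_{n-1}\varphi_{n-1}(u)$$
with constants $a_k$. At $u=u^{(2)},\dots,u^{(n)}$, the function $F_n$ vanishes by 3.4(2), and $\Delta_n$ has two equal rows. So the $a_k$ satisfy $n-1$ homogeneous linear equations with determinant $\Delta_{n-1}(u^{(2)},\dots,u^{(n)})\ne0$. Hence they are all zero. $\square$

**Remark 4.3.** In [Ô2] the forms (1.1) are printed without the minus sign. However, the computations there use the expansions (1.2), which require that sign, and so we have adopted it. With the opposite sign, $\widetilde C$ is replaced by $-\widetilde C$ and $\sigma$ is unchanged. Since $\sigma$ and $\sigma_{33}$ are odd and $\sigma_3$ is even, the formula for $n\ge3$ then holds with the factor $(-1)^{n+1}$.

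## 5. Kiepert-type formula

Relation (3.2) also gives the limit in which the points coincide.

**Lemma 5.1.** *Let $a\in\widetilde C\setminus\Lambda$ with $y(a)\ne0$. Then*
$$\lim_{u,v\to a}\frac{E(u,v)}{x(v)-x(u)}=\frac1{3y(a)^2}.$$

*Proof.* Let $k=1$ or $2$. The function $\sigma_2$ is even, so (1.3) and Lemma 3.3 give $\sigma_2(a+[\zeta^k]a)=\sigma_2([\zeta^{2k}]a)=-\sigma_{33}(a)$. By (3.2),
$$\frac{\sigma_3(u+[\zeta^k]v)}{x(v)-x(u)}=\frac{\sigma_2(u+[\zeta^k]v)}{y(u)-\zeta^ky(v)}\ \longrightarrow\ \frac{-\sigma_{33}(a)}{(1-\zeta^k)\,y(a)}.$$
Multiply the two limits and use $(1-\zeta)(1-\zeta^2)=3$. $\square$

**Corollary 5.2.** *Let $n\ge3$ and $N=n(n-1)/2$. As meromorphic functions of $u\in\widetilde C$,*
$$\psi_n(u):=\frac{\sigma(nu)}{\sigma_{33}(u)^{n^2}}=\frac{(-1)^N\,y(u)^N}{1!\,2!\cdots(n-1)!}\ \det\left[\frac{d^{\,i}\varphi_{j+1}}{du_3^{\,i}}(u)\right]_{1\le i,j\le n-1}.$$

*Proof.* We may assume $u\notin\Lambda$ and $y(u)\ne0$, so that $x$ is a local parameter at $u$. Divide $F_n=\Delta_n$ by $\prod_{i<j}\bigl(x(u^{(j)})-x(u^{(i)})\bigr)$ and let all the $u^{(i)}$ tend to $u$. Lemma 5.1 on the left and divided differences on the right give
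$$\frac{\psi_n(u)}{(3y^2)^N}=\frac1{1!\,2!\cdots(n-1)!}\ \det\left[\frac{d^{\,i}\varphi_{j+1}}{dx^i}\right]_{0\le i,j\le n-1}.$$
By (1.1) we have $d/dx=(-3y)^{-1}\,d/du_3$. So this Wronskian is $(-3y)^{-N}$ times the Wronskian with respect to $u_3$. Since $\varphi_1=1$, the row $i=0$ and the column $j=0$ may be deleted. $\square$

**Remark 5.3.** The constant $(-1)^N/\bigl(1!\,2!\cdots(n-1)!\bigr)$ is missing from [Ô2, Corollary 5.2]. As a check, take $n=3$ and use the leading terms $\sigma=u_1-u_3u_2^2+\frac1{20}u_3^5+\cdots$ given there. They yield $\psi_3=6t^{-22}+\cdots$, while $y^3$ times the determinant is $-12t^{-22}+\cdots$. The ratio is $-\frac12$, as in Corollary 5.2.
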